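\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{Minimax-Optimal Multidimensional Segmented Regression\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
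In fixed design \emph{multidimensional segmented regression}, one observes $n$ noisy values of a function on $\R^d$ that is linear on each of $k$ unknown rectangles, where the rectangles involve $d'=O(1)$ of the coordinates. Diakonikolas, Li and Voloshinov gave a nearly-linear time algorithm with mean squared error $\Ot(kd/n+\sqrt{k/n})$. We give a deterministic algorithm with error $O(\sigma^2k(d+\log n)/n)$ for every design and every partition, hierarchical or not. It runs in time $O(n^{1+\gamma}d^2)$ for any fixed $\gamma>0$, and its error is minimax optimal up to a constant for $k\le n^{1-\Omega(1)}$. On lattice designs, and on all designs when $d'=1$, it attains the minimax rate $\sigma^2k(d+\log(en/k))/n$ in time nearly linear in $n$. The algorithm alternates between a fractional cover and a fractional packing of the data by rectangles.
\end{abstract}

\section{Introduction}

The \emph{regression} problem asks us to recover a function $f$ from observations
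\begin{equation}\label{model}
y_i=f(\bx^{(i)})+\eps_i,\qquad i=1,\dots,n .
\end{equation}
In the fixed design version, the points $\bx^{(i)}\in\R^d$ are arbitrary and the $\eps_i$ are independent sub-Gaussian variables with variance proxy $\sigma^2$. An estimate is judged by its mean squared error (MSE) on these points. For linear $f$, least squares achieves the optimal error $O(\sigma^2d/n)$ in time $O(nd^2)$.

This paper concerns functions that are linear on each cell of an unknown partition into $k$ axis-aligned rectangles. The rectangles depend on a known set of $d'=O(1)$ coordinates. Here the worst-case error of any estimator is at least of order $\sigma^2k(d+\log(en/k))/n$ (see Proposition~\ref{prop:lower}). The question is whether a fast algorithm can achieve this rate.

For $d'=1$, dynamic programming finds the least-squares fit in quadratic time. Acharya, Diakonikolas, Li and Schmidt~\cite{ADLS16} reduced the time to nearly linear, at the cost of an additional error term of order $\sqrt{k/n}\,\log n$. Diakonikolas, Li and Voloshinov~\cite{DLV20} extended their merging approach to every fixed $d'$. The main theorem of~\cite{DLV20} states that, with probability $1-\delta$,
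\begin{equation}\label{eq:dlv}
\mse(\hat f)=O\bigg(\frac{\sigma^2k\,(r+\log(n/\delta))\log^{d'+1}n}{n}+\sigma\log(n/\delta)\sqrt{\frac{k\log^{d'}n}{n}}\bigg),
\end{equation}
where $r\le d$ is the rank of the data matrix. The running time is $O(nd^2\log n)$.

Better rates are known for piecewise polynomials on a lattice. Building on Donoho's Dyadic CART~\cite{Don97}, Chatterjee and Goswami~\cite{CG21} obtained error $O(\sigma^2k_{\rm tree}\log n/n)$. Here $k_{\rm tree}$ is the number of leaves needed to represent $f$, either by a dyadic tree (in linear time) or by an arbitrary decision tree (in time $O(n^{2+1/d'})$). The second estimator has error $O(\sigma^2k\log n/n)$ in the plane and for sufficiently regular partitions. In general, however, trees lose a polynomial factor: already for $d'=3$, a tree refining a partition into $k$ boxes may need $\Omega(k^{4/3})$ leaves~\cite{HST05}. The recent oracle inequalities of~\cite{XGT26} for random designs also measure complexity by tree size. In~\cite{CG22}, Chatterjee and Goswami treat arbitrary partitions of a lattice in nearly-linear time by online aggregation. That bound has no $\sqrt{k/n}$ term, but it loses polylogarithmic factors and grows with $\|f\|_\infty$.

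There are also approximation algorithms for the penalized least-squares objective when $d'\le2$~\cite{LSX21}. As observed in~\cite{ADLS16}, a constant-factor approximation of such an objective does not imply that the MSE tends to zero.

\subsection{Our Results}

We remove both the square-root term and the factor $\log^{d'+1}n$ from~\eqref{eq:dlv}. Let $N$ be the size of the smallest product grid that contains the $d'$ relevant coordinates of all the samples. We always have $N\le n^{d'}$. If the samples fill a lattice, or if $d'=1$, then $N\le n$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
Let $f$ be $k$-piecewise linear, with $d'=O(1)$ and $k\le N$, and put
\[
\rho=\frac{\sigma^2k\,(d+\log(eN/k))}{n}=O\Big(\frac{\sigma^2k\,(d+\log n)}{n}\Big).
\]
For every design, the deterministic algorithm \textsc{CoverAndPack}, which is not given $k$, can achieve each of the following with probability $0.99$:
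\begin{enumerate}
\item[(a)] $\mse(\hat f)=O_\gamma(\rho)$ in time $O_\gamma(n^{1+\gamma}d^2)$, for any fixed $\gamma>0$;
\item[(b)] $\mse(\hat f)=O(\rho)$ in time $\Ot(nd^2+Nd^3)$;
\item[(c)] $\mse(\hat f)=O\big(\rho\,(\log n/\log\log n)^{d'-1}\big)$ in time $\Ot(nd^2)$.
\end{enumerate}
\end{theorem}

Some remarks are in order. First, $\rho$ matches the minimax lower bound up to a constant whenever $k\le n^{1-\Omega(1)}$, or $d=\Omega(\log n)$, or $N=O(n)$. To our knowledge, for general partitions with $d'\ge3$ this rate was not known to be attainable in polynomial time, even for piecewise constant functions on a lattice.

Second, part (b) is nearly linear in $n$ on lattices, and it applies to piecewise polynomials. It therefore answers, in every fixed dimension, the question of~\cite[Section 3.1]{CG21}, which asks for an efficient estimator that is adaptively minimax over all rectangular partitions.

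Third, part (c) improves on~\eqref{eq:dlv} for every design while keeping the $\Ot(nd^2)$ running time. For $d'=1$ it gives the optimal rate, so the statistical loss of the fast algorithm in~\cite{ADLS16} can be avoided. All three parts extend to functions that are only close to piecewise linear.

Finally, we note the limitations. The algorithm returns fitted values and not a partition. These can be compressed into a short list of possibly overlapping rectangles (Proposition~\ref{prop:list}). Our constants are large, our running time has more logarithmic factors than that of~\cite{DLV20}, and we report no experiments. We do not know whether error $O(\rho)$ is possible in nearly-linear time for arbitrary designs when $d'\ge2$.

\subsection{Our Techniques}

Our starting point is that estimation does not require finding a partition. Suppose we weight the rectangles so that the weights above each sample sum to one, and we predict with the weighted average of the local least-squares fits. Minimizing the penalized residual over such \emph{fractional} partitions is a linear program. Since the squared loss is convex, its solution need not be rounded.

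This program appears too expensive to solve. Its value is typically of order $n\sigma^2$, and we need additive accuracy of about $k\sigma^2$. We therefore work relative to a current estimate and halve its error in each round. A \emph{packing} step selects fractionally disjoint rectangles on which local fits explain the data better than the current estimate does. The value of this program is comparable to the current error, so constant relative accuracy is enough.

The difficulty is that the current estimate depends on the noise, and this dependence builds up from round to round. We control it by starting each round with a \emph{covering} step, which rewrites the estimate as an average over a fractional cover of small total weight. The main probabilistic statement, Lemma~\ref{lem:noise}, shows that no such average correlates much with the noise, even after it is multiplied by an arbitrary packing. Sampling enough rectangles to cover every point would lose a factor of $\log n$. We instead sample in batches and charge each point to the first batch that covers it. The contributions of the batches decay geometrically, so only a constant is lost.

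Several ingredients come from earlier work. Sampling from a convex combination is Maurey's empirical method~\cite{Pis81}, and our penalties follow the model selection approach of~\cite{BM01}. Our families of rectangles come from range searching~\cite{BM80,AS87}. The linear programming routine is a version of those in~\cite{LN93,You01}, and we adapt to $k$ by Lepski's method~\cite{Lep91}. Patching a predictor on sets where a local model does better is familiar from multi-group learning~\cite{TH22}.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Formal Problem Statement}

We use the setting of~\cite{DLV20}. The samples $\bx^{(1)},\dots,\bx^{(n)}$ lie in $[0,1]^{d'}\times\R^{d-d'}$, with $n\ge2$. A known kernel $\kappa:\R^d\to\R^m$ gives feature vectors $z_i=\kappa(\bx^{(i)})$, whose span has dimension $r\ge1$. Theorem~\ref{thm:informal} refers to the identity kernel, and a kernel of monomials gives piecewise polynomials. A \emph{rectangle} is a product of $d'$ intervals. We write $i\in R$ if the first $d'$ coordinates of $\bx^{(i)}$ lie in $R$.

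\begin{definition}
A function is \emph{$k$-piecewise linear} if $[0,1]^{d'}$ can be partitioned into at most $k$ rectangles, on each of which the function has the form $\bx\mapsto\inner{\theta,\kappa(\bx)}$.
\end{definition}

We identify a function with its vector of values on the samples. A vector $v\in\R^n$ is \emph{linear} if there is a $\theta$ with $v_i=\inner{\theta,z_i}$ for all $i$. We write $\inner{a,a'}_R=\sum_{i\in R}a_ia'_i$ and $\|a\|_R^2=\inner{a,a}_R$. A \emph{least-squares fit} of $p$ on $R$ is a linear vector $v$ minimizing $\|p-v\|_R$. It is stored through its coefficients $\theta$.

\begin{problem}
Let $y=f+\eps$, where the $\eps_i$ are independent and $\E e^{s\eps_i}\le e^{\sigma^2s^2/2}$ for all $s\in\R$. Given the samples, the $z_i$, $y$ and $\sigma$, output $\hat f$ for which $\mse(\hat f)=\frac1n\|\hat f-f\|^2$ is small.
\end{problem}

In algorithms and proofs we rescale so that $\sigma=1$. Implicit constants may depend on $d'$, and $\Ot(\cdot)$ hides powers of $\log n$. Operations on real numbers, including $\exp$ and $\ln$, have unit cost.

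\subsection{Dictionaries of Rectangles}

For $j\le d'$, replace the $j$th coordinate of each sample by its rank among the $n_j$ distinct values of that coordinate. The samples then lie in the grid $\prod_j\{0,\dots,n_j-1\}$, which has $N=\prod_jn_j$ points. From now on rectangles are nonempty products of integer intervals in this grid, and $\vol(R)$ is the number of grid points in $R$. Axis $j$ has at most $n_j$ intervals of each length, so
\begin{equation}\label{eq:kraft}
\sum_R\vol(R)^{-2}\le\prod_{j\le d'}\Big(n_j\sum_{s\ge1}s^{-2}\Big)\le2^{d'}N .
\end{equation}

\begin{definition}\label{def:dict}
Let $\Rcal$ be a set of rectangles, each containing a sample. We call $\Rcal$ an \emph{$(L,T)$-dictionary} if it has two properties. First, every rectangle contains at most $L$ pairwise disjoint members of $\Rcal$ that together contain all of its samples. Second, $T\ge|\Rcal|+nm^2$, and time $T$ suffices to construct $\Rcal$ and to perform each of the following operations:
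\begin{enumerate}
\item[(i)] given $a\in\R^n$, compute $\sum_{i\in R}a_i$ for all $R\in\Rcal$;
\item[(ii)] given $a_R\in\R^m$ for all $R\in\Rcal$, compute $\sum_{R\ni i}a_R$ (or the coordinatewise minimum) for all $i$;
\item[(iii)] given $p\in\R^n$, compute a least-squares fit of $p$ and its squared residual norm on all $R\in\Rcal$.
\end{enumerate}
\end{definition}

The next lemma uses standard constructions from range searching. We prove it in Appendix~\ref{app:dict}.

\begin{lemma}\label{lem:dict}
Every design has $(L,T)$-dictionaries with the following parameters:
\begin{enumerate}
\item[(1)] $L=2\,(2\lceil\log_bn\rceil)^{d'-1}$ and $T=\Ot(nb^{2(d'-1)}m^2)$, for any integer $2\le b\le n$;
\item[(2)] $L=2^{d'}$ and $T=\Ot(nm^2+Nm^3)$.
\end{enumerate}
\end{lemma}

Fix a dictionary $\Rcal$. Sums over $R$ range over $\Rcal$ unless we say otherwise.

\begin{definition}\label{def:pc}
A \emph{packing} consists of weights $w_R\ge0$ and linear vectors $g^R$ such that $W_i=\sum_{R\ni i}w_R\le1$ for all $i$. Its error is
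\[
F=\sum_Rw_R\|g^R-f\|_R^2 .
\]
A \emph{cover} consists of weights $u_R\ge0$ and linear vectors $v^R$ such that $U_i=\sum_{R\ni i}u_R\ge1$ for all $i$. Its \emph{average} $q$ and its error $A$ are
\[
q_i=\sum_{R\ni i}\frac{u_R}{U_i}\,v^R_i,\qquad A=\sum_i\sum_{R\ni i}\frac{u_R}{U_i}\,(v^R_i-f_i)^2 .
\]
\end{definition}

By Jensen's inequality, $\|q-f\|^2\le A$.

\subsection{Mathematical Preliminaries}

We need two standard facts, for which see~\cite{HKZ12} and~\cite{LN93,You01} respectively. Appendix~\ref{app} proves them in the form used here.

\begin{lemma}\label{lem:chi}
Let $P_V$ be the orthogonal projection onto a fixed subspace $V\subseteq\R^n$. For every real $s$, we have $\Pr[\|P_V\eps\|^2>2\dim V+4s]\le e^{-s}$.
\end{lemma}

\begin{lemma}\label{lem:lp}
Fix $0<\alpha\le1/8$. Let $B$ be a nonnegative $a\times a'$ matrix with no zero column. A deterministic algorithm finds $w,u\ge0$ with
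\[
Bw\le\one,\qquad B^\top u\ge\one,\qquad\one^\top w\ge(1-4\alpha)\,\one^\top u .
\]
It uses $O_\alpha(\log^3(2aa'))$ multiplications by $B$ or $B^\top$, and $O(a+a')$ further operations per multiplication.
\end{lemma}

Let $t\ge1$ be a parameter, which we think of as a guess for the best achievable value of $\|\hat f-f\|^2$. Define the \emph{price} of a rectangle by
\begin{equation}\label{eq:price}
\pi_R=r+\ln\big(2^{d'+1}\max\{1,N/t\}\,\vol(R)^2\big).
\end{equation}
For any weights $w$, put $\pi(w)=\sum_Rw_R\pi_R$. By~\eqref{eq:kraft},
\begin{equation}\label{eq:kraft2}
e^{r-\pi_R}\le\tfrac12\qquad\text{and}\qquad\sum_Re^{r-\pi_R}\le\tfrac t2 .
\end{equation}

The following lemma is the core of the analysis. It holds uniformly, so it applies to packings and covers computed from $y$.

\begin{lemma}\label{lem:noise}
Fix $f\in\R^n$ and $t\ge1$. With probability at least $1-2e^{-t}$, we have $\|\eps\|^2\le2n+4t$, and every packing and every cover, in the notation of Definition~\ref{def:pc}, satisfy
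\begin{align}
\Big|\sum_Rw_R\inner{\eps,g^R-f}_R\Big|&\le\sqrt{8\,(\pi(w)+3t)\,F},\label{eq:noise1}\\
\Big|\sum_Rw_R\inner{\eps,q-f}_R\Big|&\le12\sqrt{(\pi(w)+\pi(u)+6t)\,A}.\label{eq:noise2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chi}, the bound on $\|\eps\|^2$ fails with probability at most $e^{-t}$. We obtain the other two bounds from one further event.

\emph{The event.} Let $\ell\ge0$, and let $Q_0,\dots,Q_\ell:\Rcal\to\{0,1,2,\dots\}$ be multisets of rectangles. Write $|Q_j|=\sum_RQ_j(R)$ and $M^j_i=\sum_{R\ni i}Q_j(R)$. Put $\phi_i=1$ if $\ell=0$, and otherwise put
\[
\phi_i=\frac{M^0_i\cdot\one[M^1_i=\dots=M^{\ell-1}_i=0]}{\max\{1,M^\ell_i\}} ,
\]
where the indicator equals $1$ when $\ell=1$. Let $V=V(Q_0,\dots,Q_\ell)$ be the span of all vectors $\xi$ of the form
\begin{equation}\label{eq:xi}
\xi_i=\phi_i\sum_{R\ni i}Q_\ell(R)\,(h^R_i-f_i),\qquad\text{with each $h^R$ linear.}
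\end{equation}
Each rectangle of $Q_\ell$ contributes at most $r$ dimensions, and the terms involving $f$ add up to one fixed vector. Thus $\dim V\le r|Q_\ell|+1$, and $V$ does not depend on the noise. Our event is that
\begin{equation}\label{eq:event}
\|P_V\eps\|^2\le4\sum_{j=0}^\ell(\pi(Q_j)+3t)\qquad\text{for all $\ell$ and all $Q_0,\dots,Q_\ell$.}
\end{equation}
By Lemma~\ref{lem:chi}, a given tuple violates this with probability at most $e^{1/2}\prod_je^{r|Q_j|-\pi(Q_j)-3t}$. Summing over all multisets and using~\eqref{eq:kraft2} gives
\[
\sum_Qe^{r|Q|-\pi(Q)}=\prod_R(1-e^{r-\pi_R})^{-1}\le\exp\Big(2\sum_Re^{r-\pi_R}\Big)\le e^t .
\]
Hence~\eqref{eq:event} fails with probability at most $e^{1/2}\sum_{\ell\ge0}e^{-2t(\ell+1)}\le e^{-t}$.

Now fix $\eps$ satisfying~\eqref{eq:event}, a packing and a cover. Draw independent variables $Q_0(R)\sim\mathrm{Poisson}(w_R)$ and $Q_j(R)\sim\mathrm{Poisson}(u_R)$, for $R\in\Rcal$ and $j\ge1$. All expectations below are over these variables only.

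\emph{Proof of~\eqref{eq:noise1}.} Let $\xi^0$ be the vector~\eqref{eq:xi} with $\ell=0$ and $h^R=g^R$. The sum in~\eqref{eq:noise1} equals $\E\inner{\eps,\xi^0}$. By Cauchy--Schwarz and $W_i\le1$,
\[
\E(\xi^0_i)^2=\sum_{R\ni i}w_R(g^R_i-f_i)^2+\Big(\sum_{R\ni i}w_R(g^R_i-f_i)\Big)^2\le2\sum_{R\ni i}w_R(g^R_i-f_i)^2 .
\]
So $\E\|\xi^0\|^2\le2F$. By~\eqref{eq:event} and Cauchy--Schwarz again,
\[
|\E\inner{\eps,\xi^0}|\le\E\Big[\sqrt{4(\pi(Q_0)+3t)}\;\|\xi^0\|\Big]\le\sqrt{4(\pi(w)+3t)\cdot2F}.
\]

\emph{Proof of~\eqref{eq:noise2}.} For $\ell\ge1$, let $\xi^\ell$ be the vector~\eqref{eq:xi} for $Q_0,\dots,Q_\ell$ with $h^R=v^R$. The probability that $Q_\ell$ is the first of $Q_1,Q_2,\dots$ to cover sample $i$ is
\[
\beta_{i\ell}=e^{-(\ell-1)U_i}(1-e^{-U_i})\le e^{1-\ell},\qquad\text{and}\qquad\sum_{\ell\ge1}\beta_{i\ell}=1 .
\]
When this happens, $\xi^\ell_i$ is $M^0_i$ times the mean of $v^R_i-f_i$ over the $M^\ell_i$ rectangles of $Q_\ell$ that contain $i$. Otherwise $\xi^\ell_i=0$. Conditionally on $M^1_i,\dots,M^\ell_i$, those rectangles are distributed as independent draws with probabilities $u_R/U_i$. The factor $M^0_i$ is independent of $Q_1,Q_2,\dots$, has mean $W_i$, and has second moment $W_i+W_i^2\le2$. Applying Jensen's inequality to the mean, we obtain
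\[
\E\xi^\ell_i=\beta_{i\ell}\,W_i\,(q_i-f_i),\qquad\E\|\xi^\ell\|^2\le2e^{1-\ell}A .
\]
The sum in~\eqref{eq:noise2} is $\sum_i\eps_iW_i(q_i-f_i)=\sum_{\ell\ge1}\E\inner{\eps,\xi^\ell}$. As before, its absolute value is at most
\[
\sum_{\ell\ge1}\sqrt{4\big(\pi(w)+\ell\pi(u)+3(\ell+1)t\big)\cdot2e^{1-\ell}A}
\;\le\;\sqrt{8(\pi(w)+\pi(u)+6t)A}\;\sum_{\ell\ge1}\sqrt\ell\,e^{(1-\ell)/2}.
\]
By Cauchy--Schwarz, the last series is at most $(1-e^{-1/2})^{-3/2}<12/\sqrt8$.
\end{proof}

\section{Covering and Packing Algorithm}\label{sec:alg}

We now describe the algorithm. For each guess $t$, it maintains an estimate $p$ and a number $E$ that is intended to bound $\|p-f\|^2$. It starts from $p=y$. In each round, the covering step replaces $p$ by a simpler estimate $q$, which may be worse by a constant factor. The packing step then returns to the data and reduces the error by a larger constant factor. At the end, we select the smallest guess whose estimate agrees with those of all larger guesses. Algorithm~\ref{alg} gives the details, with
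\[
\eta=1/100\qquad\text{and}\qquad C=10^9 .
\]

\begin{algorithm}[t]
\DontPrintSemicolon
\textsc{CoverAndPack}$(\Rcal,y)$\;
Let $t_{\max}$ be the smallest power of two that is at least $n$\;
\For{$t=1,2,4,\dots,t_{\max}$}{
Define $\pi_R$ by~\eqref{eq:price}, and set $p\gets y$ and $E\gets2n+4t$\;
\While{$E\ge Ct$}{
\tcp{Covering step}
For each $R$, let $v^R$ be a least-squares fit of $p$ on $R$\;
Let $c_R=\|p-v^R\|_R^2+(E/t)\,\pi_R$\;
Find cover weights $u$ that minimize $\sum_Ru_Rc_R$ within a factor of $2$\;
Let $q$ be the average of this cover\;
\tcp{Packing step}
For each $R$, let $g^R$ be a least-squares fit of $y$ on $R$\;
Let $\Gamma_R=\|y-q\|_R^2-\|y-g^R\|_R^2-\eta\,(E/t)\,\pi_R$\;
Find packing weights $w$ that maximize $\sum_Rw_R\Gamma_R$ within a factor of $1-\eta$\;
Set $p_i\gets\sum_{R\ni i}w_Rg^R_i+(1-W_i)\,q_i$ for all $i$, and $E\gets E/2$\;
}
Set $p^t\gets p$\;
}
\Return $p^t$ for the smallest $t$ such that $\|p^t-p^{t'}\|^2\le4Ct'$ for all guesses $t'\ge t$\;
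\caption{Segmented regression by fractional covering and packing}\label{alg}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg}}

We begin with the running time.

\begin{lemma}\label{lem:time}
With an $(L,T)$-dictionary, Algorithm~\ref{alg} runs in time $O(T\log^5n)$.
\end{lemma}

\begin{proof}
Computing $r$ takes time $O(nm^2)$. There are $O(\log n)$ guesses, each with $O(\log n)$ rounds. The fits, costs and gains of a round are computed by operations (i) and (iii) of Definition~\ref{def:dict}. The vectors $q$ and $p$ are computed by applying operation (ii) to the weights and to the weighted coefficient vectors.

We solve both linear programs by Lemma~\ref{lem:lp} with $\alpha=\eta/4$. For the cover, take $B_{Ri}=\one[i\in R]/c_R$, so that the covering variables are $c_Ru_R$. For the packing, set $w_R=0$ whenever $\Gamma_R\le0$, which does not change the optimum. On the remaining rectangles, if there are any, take $B_{iR}=\one[i\in R]/\Gamma_R$, so that the packing variables are $\Gamma_Rw_R$. Neither matrix has a zero column, and weak duality gives the required approximation factors. Up to diagonal scaling, multiplication by $B$ or $B^\top$ is operation (i) or (ii). Since $|\Rcal|\le n^{2d'}$, each program takes time $O(T\log^3n)$.
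\end{proof}

Call a guess $t$ \emph{admissible} if there are a family $\Pcal\subseteq\Rcal$ and a vector $f^*$ with the following properties. Every sample lies in exactly one member of $\Pcal$, the vector $f^*$ agrees with some linear vector on each member, and
\[
\|f^*-f\|^2\le t,\qquad\sum_{R\in\Pcal}\pi_R\le t .
\]
The next lemma shows that each round halves the error bound for such a guess.

\begin{lemma}\label{lem:halve}
Suppose that $t$ is admissible and that the conclusions of Lemma~\ref{lem:noise} hold for $t$. Then $\|p^t-f\|^2\le Ct$.
\end{lemma}

\begin{proof}
We show that the loop maintains the invariant $\|p-f\|^2\le E$. This suffices, because $E<Ct$ when the loop ends. The invariant holds initially, since $p-f=\eps$. Consider a round that begins with $\|p-f\|^2\le E$ and $E\ge Ct$.

\emph{The covering step.} Weight one on each member of $\Pcal$ is feasible, and its cost is at most
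\[
\|p-f^*\|^2+E\le(\sqrt E+\sqrt t)^2+E\le3E .
\]
So the computed cover has cost at most $6E$. Using $U_i\ge1$, we get
\begin{equation}\label{eq:cover}
\pi(u)\le6t,\qquad\|q-f\|^2\le A\le2\sum_Ru_R\|v^R-p\|_R^2+2\|p-f\|^2\le14E .
\end{equation}

\emph{The packing step.} Consider any packing, with arbitrary linear vectors $g^R$, and define its value to be
\[
\Gamma=\sum_Rw_R\big(\|y-q\|_R^2-\|y-g^R\|_R^2\big)-\eta(E/t)\pi(w).
\]
When we substitute $y=f+\eps$, the terms $\|\eps\|_R^2$ cancel, and we are left with
\begin{equation}\label{eq:value}
\Gamma=\sum_iW_i(q_i-f_i)^2-F-\eta(E/t)\pi(w)+Z,
\end{equation}
where $Z=2\sum_Rw_R\inner{\eps,g^R-f}_R-2\sum_Rw_R\inner{\eps,q-f}_R$. By~\eqref{eq:noise1}, \eqref{eq:noise2}, \eqref{eq:cover} and the AM--GM inequality,
\begin{align}
|Z|&\le2\sqrt{8(\pi(w)+3t)F}+24\sqrt{14E\,(\pi(w)+12t)}\notag\\
&\le F/2+\eta E+(16+2016/\eta)\,(\pi(w)+12t)\notag\\
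&\le F/2+2\eta E+\eta(E/t)\pi(w).\label{eq:Z}
\end{align}
The last step uses $12\,(16+2016/\eta)\le\eta C\le\eta E/t$.

We apply this to two packings. The first puts weight one on each member of $\Pcal$ and uses the linear pieces of $f^*$. It has $W_i=1$ for all $i$, $F\le t$ and $\pi(w)\le t$. By~\eqref{eq:value} and~\eqref{eq:Z}, its value is at least
\[
\|q-f\|^2-\tfrac32t-4\eta E\ge\|q-f\|^2-5\eta E .
\]
Replacing the pieces of $f^*$ by least-squares fits of $y$ can only increase the value. So this is also a lower bound on the optimum of the packing program.

The second packing is the one that the algorithm computes. By~\eqref{eq:cover}, its value satisfies
\[
\Gamma\ge(1-\eta)\big(\|q-f\|^2-5\eta E\big)\ge\|q-f\|^2-19\eta E .
\]
On the other hand,~\eqref{eq:value} and~\eqref{eq:Z} give $\Gamma\le\sum_iW_i(q_i-f_i)^2-F/2+2\eta E$. Combining the two bounds yields
\[
\sum_i(1-W_i)(q_i-f_i)^2+F/2\le21\eta E .
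\]
Each coordinate of the new estimate $p$ is a convex combination of $q_i$ and the $g^R_i$. By Jensen's inequality,
\[
\|p-f\|^2\le F+\sum_i(1-W_i)(q_i-f_i)^2\le42\eta E\le E/2 .\qedhere
\]
\end{proof}

We can now prove the main theorem. It allows $f$ to be arbitrary. When $f$ is $k$-piecewise linear, we take $f^*=f$ and the term $\mse(f^*)$ vanishes.

\begin{theorem}\label{thm:main}
Let $\hat f$ be the output of \textsc{CoverAndPack} with an $(L,T)$-dictionary, computed in time $O(T\log^5n)$. Let $f$ be any function, let $1\le k\le N$, let $f^*$ be $k$-piecewise linear, and let $0<\delta<1$. With probability at least $1-\delta$,
\[
\mse(\hat f)=O\bigg(\mse(f^*)+\sigma^2\,\frac{Lk\,(r+\log(eN/k))+\log(1/\delta)}{n}\bigg),
\]
where the implicit constant depends only on $d'$. For every design, we may take
\begin{enumerate}
\item[(a)] $L=O(\gamma^{-(d'-1)})$ with running time $O_\gamma(n^{1+\gamma}m^2)$, for any $0<\gamma\le1$;
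\item[(b)] $L=2^{d'}$ with running time $\Ot(nm^2+Nm^3)$;
\item[(c)] $L=O\big((\log n/\log\log n)^{d'-1}\big)$ with running time $\Ot(nm^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pieces of $f^*$ partition the grid into at most $k$ rectangles. Decompose each of them as in Definition~\ref{def:dict}. This gives a family $\Pcal\subseteq\Rcal$ of at most $Lk$ disjoint rectangles that together contain every sample, and $f^*$ is linear on each of them. By disjointness, $\sum_{R\in\Pcal}\vol(R)\le N$. We also have $\ln\vol(R)\le\ln(N/k)+k\,\vol(R)/N$. For $t\ge k$ we have $\max\{1,N/t\}\le N/k$, and therefore
\[
\sum_{R\in\Pcal}\pi_R\le t_0:=Lk\big(r+d'+1+3\ln(N/k)\big)+2k .
\]
Let $t^*$ be the smallest power of two that is at least $\max\{t_0,\|f^*-f\|^2,\ln(4/\delta)\}$. Every $t\ge t^*$ is admissible.

For the analysis, define $p^t$ for every power of two $t$ by the same procedure. For $t\ge t_{\max}$ the loop is never entered, so $p^t=y$. By Lemmas~\ref{lem:noise} and~\ref{lem:halve},
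\[
\|p^t-f\|^2\le Ct\qquad\text{for all powers of two }t\ge t^*,
\]
except with probability at most $\sum_{j\ge0}2e^{-2^jt^*}\le4e^{-t^*}\le\delta$. Assume that these bounds hold.

Let $\hat t$ be the selected guess, which exists because $t_{\max}$ passes the final test. We claim that $\hat t\le t^*$. This is clear if $t^*>t_{\max}$, and otherwise $t^*$ passes the test by the triangle inequality. It follows that $\|\hat f-p^{t^*}\|^2\le4Ct^*$. Indeed, this is the test with $t'=t^*$ if $t^*\le t_{\max}$, and it follows from the test with $t'=t_{\max}$ otherwise. Hence
\[
\|\hat f-f\|\le\|\hat f-p^{t^*}\|+\|p^{t^*}-f\|\le3\sqrt{Ct^*},
\]
which is the stated error bound.

The running time is given by Lemma~\ref{lem:time}. Part (b) uses Lemma~\ref{lem:dict}(2). Parts (a) and (c) use Lemma~\ref{lem:dict}(1), with $b=\lceil n^{\gamma/(2d')}\rceil$ and $b=\max\{2,\lceil\log_2n\rceil\}$ respectively.
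\end{proof}

The algorithm does not depend on $\delta$. Integrating the tail therefore gives the same bound in expectation, without the $\log(1/\delta)$ term.

\section{Succinct Output and Optimality}

A \emph{decision list} is a sequence of pairs $(R,\theta)$. It predicts $\inner{\theta,z_i}$ at sample $i$, using the first pair with $i\in R$. The usual randomized rounding for set cover turns our estimate into a short list.

\begin{proposition}\label{prop:list}
Suppose that $f$ is $k$-piecewise linear and that $k\le N$ is given. In expected time $\Ot(T)$ we can convert $\hat f$ into a decision list. With probability at least $1-\delta$, the list has length $O((Lk+\log(1/\delta))\log n)$ and satisfies the error bound of Theorem~\ref{thm:main} with $f^*=f$.
\end{proposition}

\begin{proof}
Let $\lambda=r+\ln(eN/k)$, and let $v^R$ be a least-squares fit of $\hat f$ on $R$. Compute cover weights $u$ that are optimal within a factor of $2$ for the costs $\|\hat f-v^R\|_R^2+\lambda$, and let $D$ be their total cost. Comparing with the family $\Pcal$ from the last proof, on the event of Theorem~\ref{thm:main} we have
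\[
D\le2\big(\|\hat f-f\|^2+\lambda Lk\big)=O(\lambda Lk+\log(1/\delta)).
\]
Put $s=\sum_Ru_R$, so that $1\le s\le D/\lambda$. Draw $\lceil s\ln(4n)\rceil$ rectangles independently with probabilities $u_R/s$, and list them with their fits.

Each sample is missed with probability at most $1/(4n)$. A sample $i\in R$ is assigned to $R$ with probability at most $u_R/U_i\le u_R$. So the expected squared distance between the list and $\hat f$, over the covered samples, is at most $D$. With probability at least $1/2$, all samples are covered and this squared distance is at most $4D$. We check both conditions using operation (ii) with minima, and we repeat until they hold. The triangle inequality completes the proof.
\end{proof}

For completeness, we record the folklore lower bound against which our rate should be compared. See also~\cite[Lemma 3.1]{CG21}.

\begin{proposition}\label{prop:lower}
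Suppose that the noise is $N(0,\sigma^2)$, the samples occupy distinct grid points, and any $r$ of the $z_i$ are linearly independent. If $6d'\le k\le n/r$, then every estimator has expected MSE $\Omega(\sigma^2k(r+\log(en/k))/n)$ for some $k$-piecewise linear $f$.
\end{proposition}

\begin{proof}
An interval in the lexicographic order on $[0,1]^{d'}$ is a disjoint union of at most $2d'$ rectangles. Let $j=\lfloor k/(2d')\rfloor\ge3$. Then every vector that is linear on each of at most $j$ runs of lexicographically consecutive samples is $k$-piecewise linear.

Taking $j$ fixed runs of length at least $r$ gives a subspace of dimension $jr$, over which the minimax squared error is $\sigma^2jr$. Alternating zero runs with single samples gives all vectors with at most $s=\lfloor(j-1)/2\rfloor$ nonzero entries. Over these vectors the minimax squared error is $\Omega(\sigma^2s\log(en/s))$~\cite{BM01}. Both $j$ and $s$ are $\Theta(k)$.
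\end{proof}

The second half of this argument needs only $z_i\ne0$ in place of linear independence. It therefore also covers polynomials of fixed degree on a lattice.

\appendix

\section{Omitted Details from Section~\ref{sec:prelim}}\label{app}

\subsection{Proof of Lemma~\ref{lem:dict}}\label{app:dict}

Consider a list with positions $0,\dots,\nu-1$. Its \emph{dyadic blocks} are the sets $[a2^\ell,(a+1)2^\ell)\cap[0,\nu)$ with $0\le\ell\le\lceil\log_2\nu\rceil$. Call an interval \emph{anchored} if it is a prefix or a suffix of a dyadic block. Every interval is a disjoint union of at most two anchored intervals. Indeed, a singleton is anchored, and a longer interval splits at the midpoint of the lowest-level block that contains it.

\emph{Part (1).} Let $h=\lceil\log_bn\rceil$. A \emph{$b$-ary interval} is an interval whose endpoints are multiples of $b^\ell$ and which lies in a single block $[ab^{\ell+1},(a+1)b^{\ell+1})$, for some $0\le\ell<h$. Here intervals are half-open. Each point lies in at most $hb^2$ such intervals.

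Every interval in $[0,b^h)$ is a disjoint union of at most $2h$ of them. To see this, suppose that the remaining interval has endpoints divisible by $b^\ell$. If it lies in one block of length $b^{\ell+1}$, it is $b$-ary. Otherwise, we remove at most one $b$-ary interval from each end to make the endpoints divisible by $b^{\ell+1}$.

Consider each product $J$ of $b$-ary intervals inside the first $d'-1$ axes of the grid that contains a sample. (For $d'=1$ there is a single, trivial $J$.) List the distinct values of coordinate $d'$ among the samples of $J$ in increasing order. For each anchored sublist, with first value $s$ and last value $s'$, put $J\times[s,s']$ in $\Rcal$. If a rectangle arises more than once, we detect this by sorting and use only one copy. The two decompositions above give $L=2(2h)^{d'-1}$.

For a fixed $J$, the prefixes of one dyadic block give a nested chain of rectangles, and so do its suffixes. Each sample takes part in $O((hb^2)^{d'-1}\log n)$ chains. Operations (i) and (ii) are running sums or minima along the chains.

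For (iii), insert the samples of a chain one at a time. Maintain $\sum p_i^2$, the vector $\zeta=\sum p_iz_i$, the Gram matrix $\Sigma=\sum z_iz_i^\top$, and its pseudoinverse $K$. To insert $z$, let $z'=z-\Sigma Kz$. By Greville's formulas~\cite{Gre60}, the new pseudoinverse is
\[
K-\frac{Kzz^\top K}{1+z^\top Kz}\quad\text{if }z'=0,\qquad\quad(I-cz^\top)K(I-zc^\top)+cc^\top\quad\text{if }z'\ne0,
\]
where $c=z'/\|z'\|^2$. The fit is $\theta=K\zeta$, with squared residual $\sum p_i^2-\inner{\theta,\zeta}$. Each insertion costs $O(m^2)$, which gives the bound on $T$.

\emph{Part (2).} Let $\Rcal$ consist of the products of anchored intervals of the $d'$ axes that contain a sample, again with duplicates removed. Then $L=2^{d'}$.

On each axis, fix a block length and choose either prefixes or suffixes. There are $O(\log^{d'}n)$ such choices. For each choice, the products of blocks tile the grid, and each grid point determines one rectangle, spanned by that point and a fixed corner of its tile. To perform (i), add up the values at each grid point, and then take running sums within the tiles along each axis in turn. To perform (ii), take running sums or minima in the opposite directions. For scalar values both take time $O(n+N)$ per choice. For (iii), form all the normal equations using $O(m^2)$ scalar applications of (i), and solve each system in time $O(m^3)$. \qed

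\subsection{Proof of Lemma~\ref{lem:chi}}

Let $G$ be a standard Gaussian vector in $\R^n$, independent of $\eps$. Integrating first over $G$, and then instead over $\eps$, gives
\[
\E e^{\|P_V\eps\|^2/4}=\E e^{\inner{P_VG,\eps}/\sqrt2}\le\E e^{\|P_VG\|^2/4}=2^{\dim V/2}\le e^{\dim V/2}.
\]
The lemma follows from Markov's inequality. \qed

\subsection{Proof of Lemma~\ref{lem:lp}}

Let $H=(1+\ln a)/\alpha$. Start with $w_j=1/(a'(B^\top\one)_j)$, so that $Bw\le\one$. While $\max_i(Bw)_i<H$, repeat the following iteration. Put $\beta_i=e^{(Bw)_i}$ and $\nu=\min_j(B^\top\beta)_j>0$, and multiply by $1+\alpha/H$ every $w_j$ with $(B^\top\beta)_j\le(1+\alpha)\nu$.

\emph{Accuracy.} In every iteration, $B^\top(\beta/\nu)\ge\one$. Let $u$ be the vector $\beta/\nu$ with the smallest sum over all iterations. An increment $\Delta w$ satisfies $0\le(B\Delta w)_i\le\alpha$, and $e^s\le1+(1+\alpha)s$ for $0\le s\le\alpha$. So the potential $\ln\one^\top\beta$ increases by at most
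\[
(1+\alpha)\frac{\beta^\top B\Delta w}{\one^\top\beta}\le(1+\alpha)^2\,\frac{\nu\,\one^\top\Delta w}{\one^\top\beta}\le(1+\alpha)^2\,\frac{\one^\top\Delta w}{\one^\top u}.
\]
The potential starts at no more than $1+\ln a=\alpha H$ and ends at no less than $H$. Hence the final $w$ satisfies
\[
\one^\top w\ge\frac{(1-\alpha)H}{(1+\alpha)^2}\,\one^\top u\qquad\text{and}\qquad Bw\le(H+\alpha)\one\le(1+\alpha)H\one .
\]
We return $w/((1+\alpha)H)$ and $u$. The claimed ratio follows from $(1-\alpha)/(1+\alpha)^3\ge1-4\alpha$.

\emph{Number of iterations.} The entries of $\beta$ never decrease, and they lie in $[1,e^H]$ at the start of each iteration. So $\nu$ never decreases, and it grows by a factor of at most $e^H$ in total. Divide the iterations into maximal phases in which $\nu$ stays within a factor $1+\alpha$ of its value at the start of the phase. There are $O(H/\alpha)$ phases.

Let $j$ attain the minimum in the last iteration of a phase. By monotonicity, $w_j$ was increased in every iteration of that phase. The quantity $w_j(B^\top\one)_j$ is initially $1/a'$, and it is at most $\one^\top Bw<aH$ at the start of any iteration. So a phase has $O((H/\alpha)\log(aa'H))$ iterations. For fixed $\alpha$, the total is $O(\log^3(2aa'))$. \qed

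\end{document}
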